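\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cmbar}{\overline{\mathcal{M}}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wi}[2]{\langle #1\rangle_{#2}}

\begin{document}
\pagestyle{plain}
\title{Hurwitz numbers, Hodge integrals, and parts of size zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10, 14N10; Secondary 05A15, 14H30}
\keywords{Hurwitz numbers, Hodge integrals, ELSV formula, Itzykson--Zuber ansatz}

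\begin{abstract}
Goulden, Jackson and Vakil proved that the generating series for Hurwitz
numbers of genus $g\ge2$ is a rational function of finitely many implicitly
defined series, and that its coefficients are Hodge integrals. They deduced this
from the ELSV formula by way of a generalization of the Itzykson--Zuber ansatz.
We give a direct deduction of half a page: the implicit change of variables
amounts to allowing a partition to have parts of size zero. The ansatz becomes a
corollary.

The theorem is equivalent to the ELSV formula in genus $g\ge2$, so we prove that
formula as well, in about two pages. We follow the original strategy of Ekedahl,
Lando, Shapiro and Vainshtein, and shorten it by means of a blow-up and a residue
calculation. No stable maps, Segre classes of cones or localization theorems are
needed.
\end{abstract}

\maketitle
\tableofcontents

%--------------------------------------------------------
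\section{Introduction}

When $2g-2+n>0$, stable complex curves of genus $g$ with $n$ marked points form a
smooth proper Deligne--Mumford stack $\cmbar_{g,n}$ of dimension $3g-3+n$. Write
$\LL_i$ for the cotangent line at the $i$th marked point and $\E$ for the Hodge
bundle, which has rank $g$. Integrals of monomials in $\psi_i=c_1(\LL_i)$ and
$\la_k=c_k(\E)$ are known as \emph{Hodge integrals}.

The \emph{Hurwitz number} $H^g_\al$ counts meromorphic functions on curves of
genus $g$ with pole orders given by a partition $\al$ and with prescribed simple
critical values. Goulden and Jackson \cite[Conjecture~1.2]{gj} predicted a finite
expression for the generating series $H_g$ of these numbers for each $g\ge2$.
Goulden, Jackson and Vakil \cite[Theorem~3.2]{gjv} proved the conjecture and
identified each of its constants as a signed Hodge integral. Our purpose is to
give a simpler proof of their result, which is Theorem~\ref{main} below.

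\subsection{Earlier proofs}

The argument of \cite{gjv} starts by quoting the ELSV formula \cite{elsv1,elsv2},
which writes $H^g_\al$ as an integral over $\cmbar_{g,m}$. This makes $H_g$ a
specialization of a generating series $G_g$ for Hodge integrals. The ansatz of
Itzykson and Zuber \cite{iz} is then proved for $G_g$. For this one
differentiates an infinite family of implicit series $I_k$, verifies a partial
differential equation, and appeals to the uniqueness of its solution. Finally the
$I_k$ are matched with the series in the conjecture. Other derivations of the
original ansatz are in \cite{eyy} and \cite{zz}.

The theorem implies the ELSV formula for $g\ge2$ (Section~\ref{converse}), so a
proof of that formula is part of any complete proof. The proof in \cite{elsv2}
computes the top Segre class of a completed Hurwitz space inside a singular cone
of generalized principal parts. The equations of this space cut out further
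components, which the authors single out as the main difficulty. Graber and Vakil
\cite{gv}, extending work of Fantechi and Pandharipande \cite{fp}, use virtual
localization \cite{gp} on a space of stable maps. Their calculation is short once
the space of relative stable maps, its virtual class and its localization formula
have been constructed; see \cite{liu}. There are also proofs by topological
recursion and Givental's formalism \cite{dkoss}, and by wall-crossing \cite{nss}.

\subsection{Organization of the paper}

Section~\ref{background} fixes notation. In Section~\ref{structure} we deduce the
theorem from the ELSV formula by evaluating a single sum in two ways. The sum
runs over compositions in which parts of size zero are allowed, with a suitably
chosen weight. This takes the place of $G_g$, the $I_k$, the differential
equation and the matching of variables. The use of the string and dilaton
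equations comes from \cite{gjv}, and our last step, which removes the parts of
size one, is the same as theirs.

In Section~\ref{geometry} we prove the ELSV formula. The strategy belongs to
\cite{elsv1,elsv2}. From there we take the parametrization of principal parts and
its weights, the rational tails that carry polynomials, the section of $\E^\vee$,
and the idea of reading the degree of the branch map from its homogeneity. The
branch divisor of a function on a nodal curve is that of \cite{fp}, and the fact
that singular curves give multiple branch points is used in \cite{fp,gv}. The
closing calculation is an elementary instance of the model case of \cite{gp}.
Our contribution is a shorter way to carry out this strategy. A blow-up gives a
family of curves over a \emph{smooth} space of principal parts, and the residue
formula~\eqref{residue} defines the branch map on the \emph{whole} zero locus of
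the section. We therefore never form the closure of the Hurwitz space or separate
it from the other components.

In Section~\ref{consequences} we recover the two other theorems of \cite{gjv} and
the formula for $H_1$.

\subsection{For combinatorialists}

A reader who accepts the string equation~\eqref{string}, the dilaton
equation~\eqref{dilaton} and the ELSV formula~\eqref{elsvf}, all of which are
quoted in \cite{gjv}, needs only Section~\ref{structure}. It uses nothing beyond
the exponential and binomial series.

Our proofs of these three identities assume only textbook geometry. This consists
of the relations~\eqref{forget} for the forgetful map, Serre duality and the
first-order deformation theory of covers (see \cite{acg}), and the formal
properties of Chow groups stated in Section~\ref{degree}. No result of
\cite{gjv}, \cite{elsv2} or \cite{fp} is assumed.

%--------------------------------------------------------
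\section{Background}\label{background}

\subsection{Algebraic notation}

A partition $\al$ has $l(\al)$ parts, and $\#\Aut(\al)$ is the product of the
factorials of their multiplicities. Thus its parts can be ordered in
$l(\al)!/\#\Aut(\al)$ ways. We write $\al\vdash d$ if the parts sum to $d$, and
$\al\models d$ if in addition no part equals $1$. Let $x,p_1,p_2,\ldots$ be
indeterminates, and put $p_\al=\prod_ip_{\al_i}$. We use the convention $0^0=1$.

\subsection{Hodge integrals}

Fix $g\ge1$ and put $\Lambda=1-\la_1+\dots+(-1)^g\la_g$. For $\gamma=\la_k$ or
$\gamma=\Lambda$, let
\[
\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\gamma}{g}
=\int_{\cmbar_{g,n}}\psi_1^{\theta_1}\cdots\psi_n^{\theta_n}\gamma .
\]
For reasons of dimension,
\begin{equation}\label{dim}
\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\Lambda}{g}
=(-1)^k\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\la_k}{g},
\qquad k=3g-3+\sum_i(1-\theta_i),
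\end{equation}
and this is zero unless $0\le k\le g$. These numbers are the coefficients of the
symmetric polynomial
\[
P_n(a_1,\dots,a_n)=\int_{\cmbar_{g,n}}\frac{\Lambda}{\prod_i(1-a_i\psi_i)}
=\sum_{\theta_1,\dots,\theta_n\ge0}
\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\Lambda}{g}\,
a_1^{\theta_1}\cdots a_n^{\theta_n}.
\]
If $g\ge2$ then $P_0=0$, since $3g-3>g$.

For $2g-2+n>0$, the \emph{string} and \emph{dilaton equations} \cite{w} read
\begin{align}
P_{n+1}(a_1,\dots,a_n,0)&=(a_1+\dots+a_n)\,P_n(a_1,\dots,a_n),\label{string}\\
\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\tau_1\Lambda}{g}
&=(2g-2+n)\,\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\Lambda}{g}.\label{dilaton}
\end{align}
We recall the usual proof. Let $\pi\colon\cmbar_{g,n+1}\to\cmbar_{g,n}$ forget the
last point, and let $D_1,\dots,D_n$ be its disjoint tautological sections. Then
\begin{equation}\label{forget}
\Lambda=\pi^*\Lambda,\quad \psi_i=\pi^*\psi_i+D_i,\quad
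\psi_iD_i=\psi_{n+1}D_i=0,\quad \pi_*\psi_{n+1}=2g-2+n .
\end{equation}
It follows that $(1-a_i\psi_i)(1+a_iD_i)=1-a_i\pi^*\psi_i$, and so
\[
\frac{\Lambda}{\prod_{i\le n}(1-a_i\psi_i)}
=\Bigl(1+\sum_ia_iD_i\Bigr)\,\pi^*\frac{\Lambda}{\prod_{i\le n}(1-a_i\psi_i)} .
\]
Integrating against $1$ gives \eqref{string}, and integrating against
$\psi_{n+1}$ gives \eqref{dilaton}.

\subsection{The Hurwitz generating series $H_g$}

Let $\al\vdash d$ have $m\ge1$ parts, and put $r=d+m+2g-2$. Fix $r$ distinct
points of $\C$. Then $H^g_\al$ is the number of covers $f\colon C\to\proj^1$, with
$C$ smooth and connected of genus $g$, that have profile $\al$ over $\infty$, are
simply branched over the fixed points, and are unbranched elsewhere. The poles are
unlabelled, and each cover is counted with weight $1/\#\Aut(f)$. The following is
proved in Section~\ref{geometry}.

\begin{theorem}[ELSV formula \cite{elsv1,elsv2}]\label{elsv}
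For $g\ge1$,
\begin{equation}\label{elsvf}
\frac{H^g_\al}{r!}=\frac{1}{\#\Aut(\al)}
\prod_{i=1}^m\frac{\al_i^{\al_i}}{\al_i!}\cdot P_m(\al_1,\dots,\al_m).
\end{equation}
\end{theorem}

Define
\[
H_g(x,p)=\sum_{d\ge1}\sum_{\al\vdash d}\frac{H^g_\al}{r!}\,p_\al x^d,
\qquad
\phi_k(z,p)=\sum_{a\ge1}\frac{a^{a+k}}{a!}\,p_az^a,
\]
and let $s\in x\,\Q[p][[x]]$ be the unique solution of
\begin{equation}\label{sequ}
s=x\exp\phi_0(s,p).
\end{equation}
When written without arguments, $\phi_k$ means $\phi_k(s,p)$.

%--------------------------------------------------------
\section{Structure theorem for $H_g$}\label{structure}

\begin{theorem}[{\cite[Theorem~3.2]{gjv}}]\label{main}
For $g\ge2$,
\begin{equation}\label{mainf}
H_g(x,p)=\sum_{e=2g-1}^{5g-5}\frac1{(1-\phi_1)^e}
\sum_{n=e-1}^{e+g-1}\ \sum_{\substack{\theta\models n\\ l(\theta)=e-2(g-1)}}
\frac{K^g_\theta}{\#\Aut(\theta)}\,\phi_{\theta_1}\phi_{\theta_2}\cdots,
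\end{equation}
where $K^g_\theta=(-1)^k\wi{\tau_{\theta_1}\tau_{\theta_2}\cdots\la_k}{g}$ and
$k=3g-3+\sum_i(1-\theta_i)$.
\end{theorem}

(The expression for $k$ printed in \cite{gjv} agrees with this one when its
$\theta_j$ is read as the multiplicity of the part $j$.)

\begin{proof}
Give a part of size $a\ge0$ the weight $c_a$, where
\[
c_0=-\phi_0,\qquad c_a=\frac{a^a}{a!}\,p_as^a\quad(a\ge1).
\]
We evaluate in two ways the sum
\[
S=\sum_{n\ge0}\frac1{n!}\sum_{a_1,\dots,a_n\ge0}
c_{a_1}\cdots c_{a_n}\,P_n(a_1,\dots,a_n).
\]
Since $x^{\max(a,1)}$ divides $c_a$, only finitely many terms contribute to each
power of $x$.

First, remove the parts of size zero. By \eqref{string}, adjoining $j$ zeros to
positive integers $a_1,\dots,a_m$ with sum $d$ multiplies $P_m$ by $d^j$. The
zeros can be placed in $\binom{m+j}{j}$ ways, so their total effect is the factor
\[
\sum_{j\ge0}\frac{(c_0d)^j}{j!}=\exp(-d\phi_0)=(x/s)^d,
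\]
by \eqref{sequ}. Thus they turn $s$ into $x$, and \eqref{elsvf} gives
\begin{equation}\label{first}
S=\sum_{m\ge1}\frac1{m!}\sum_{a_1,\dots,a_m\ge1}P_m(a_1,\dots,a_m)
\prod_{i=1}^m\frac{a_i^{a_i}}{a_i!}\,p_{a_i}x^{a_i}=H_g(x,p).
\end{equation}

Second, expand $P_n$ into monomials. The sum $\sum_{a\ge0}a^kc_a$ equals $\phi_k$
for $k\ge1$, and it vanishes for $k=0$ by the choice of $c_0$. Hence
\begin{equation}\label{second}
S=\sum_{n\ge0}\frac1{n!}\sum_{\theta_1,\dots,\theta_n\ge1}
\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\Lambda}{g}\,
\phi_{\theta_1}\cdots\phi_{\theta_n}.
\end{equation}
Now remove the parts of size one. By \eqref{dilaton}, adjoining $j$ ones to
$\theta_1,\dots,\theta_l\ge2$ multiplies the bracket by $e(e+1)\cdots(e+j-1)$,
where $e=2g-2+l$. Their total effect is the factor
$\sum_j e(e+1)\cdots(e+j-1)\,\phi_1^j/j!=(1-\phi_1)^{-e}$. With \eqref{dim}, this
gives
\begin{equation}\label{compact}
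S=\sum_{n\ge0}\sum_{\theta\models n}\frac{K^g_\theta}{\#\Aut(\theta)}\,
\frac{\phi_{\theta_1}\phi_{\theta_2}\cdots}{(1-\phi_1)^{2g-2+l(\theta)}} .
\end{equation}

It remains to read off the ranges. In a non-zero term $k=e+g-1-n$ lies between $0$
and $g$, so $e-1\le n\le e+g-1$. Also $l\ge1$ because $P_0=0$, and $l\le3g-3$
because $2l\le n\le3g-3+l$. So $2g-1\le e\le5g-5$.
\end{proof}

%--------------------------------------------------------
\section{Proof of the ELSV formula}\label{geometry}

Fix $g\ge1$ and $\al$, and write $M=\cmbar_{g,m}$. We construct a space $Z$ of
functions on nodal curves, as the zero locus of a section of $\E^\vee$ on a smooth
space $V$. Taking critical values defines a proper map from $Z$ to $\A^r$, whose
degree we compute in two ways.

\subsection{The space of functions}

Let $X$ be the total space of $\bigoplus_i\LL_i^\vee$ over $M$. A point of $X$ is a
stable curve $(C,y_1,\dots,y_m)$ with a tangent vector $u_i$, possibly zero, at
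each $y_i$. Locally on $M$, choose a coordinate $z_i$ on the curves centred at
$y_i$, and identify $u_i$ with the number $dz_i(u_i)$.

Blow up the universal curve over $X$ along the $m$ disjoint loci $z_i=u_i=0$, and
put $w_i=u_i/z_i$. The local equation $z_iw_i=u_i$ shows that the result is a flat
family of nodal curves $\tC$. The curve $\tC$ is obtained from $C$ by attaching at
$y_i$, whenever $u_i=0$, a projective line with coordinate $w_i$ and with the node
at $w_i=0$. The proper transform $\ty_i$ of $y_i$ is a section of smooth points,
with local equation $1/w_i$. A change of $z_i$ multiplies $w_i$ by a function that
equals $1$ wherever $z_i=0$. So $w_i$ is canonical on the attached line, and its
leading term at $\ty_i$ is always canonical.

Let $V\to X$ be the affine bundle of sections of
$\oh(\sum_i\al_i\ty_i)/\oh(-\ty_1)$ whose leading coefficients are all $1$. A point
of $V$ specifies Laurent tails
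\begin{equation}\label{tails}
w_i^{\al_i}+a_{i,1}w_i^{\al_i-1}+\dots+a_{i,\al_i-1}w_i\qquad(1\le i\le m),
\end{equation}
together with a constant term $a_{1,\al_1}$ for the first of them. Thus $V$ is
smooth, of dimension $(3g-3+m)+d+1=r+g$.

By Serre duality, and compatibly with any base change,
\[
H^0(\tC,\oh(-\ty_1))=0,\qquad H^1(\tC,\oh(-\ty_1))=H^1(C,\oh)=\E^\vee .
\]
The connecting homomorphism therefore defines a section $\sigma$ of $\E^\vee$ on
$V$. It vanishes exactly when the tails come from a global function $f$, which is
then unique. So its zero scheme $Z$ parametrizes points of $X$ together with a
function $f$ on $\tC$ that has leading term $w_i^{\al_i}$ at each $\ty_i$ and is
regular elsewhere. We identify $M$ with the locus in $V$ where all $u_i$ and
$a_{i,j}$ vanish. It lies in $Z$: take $f=0$ on $C$ and $f=w_i^{\al_i}$ on the
lines.

Put $N=\prod_i\al_i$. Let $\zeta\in T=\C^*$ act on $V$ by fixing $C$, multiplying
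$u_i$ (and hence $w_i$) by $\zeta^{N/\al_i}$, and multiplying the tails by
$\zeta^N$. Say that a quantity has \emph{weight} $j$ if it is multiplied by
$\zeta^{Nj}$. Then
\begin{equation}\label{weights}
u_i,\quad a_{i,j},\quad\sigma
\qquad\text{have weights}\qquad 1/\al_i,\quad j/\al_i,\quad 1 .
\end{equation}

\subsection{The branch map}

Let $\omega$ be the dualizing sheaf of $\tC$. To a point of $Z$ we attach a divisor
$B(f)$ on $\C$, by adding one contribution for each component $D$ of the
normalization of $\tC$.
\begin{itemize}
\item If $f$ is not constant on $D$, take the image under $f$ of the divisor of
zeros of $df$, regarded as a rational section of $\omega|_D$. These zeros are the
critical points other than poles, and the points over nodes.
\item If $f$ is constant on $D$, take its value with multiplicity $\deg\omega|_D$.
This is positive by stability, since $D$ comes from $C$ and each marked point on it
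has become a node.
\end{itemize}
So $B(f)$ is effective, and its degree is that of $\omega(\sum_i(\al_i+1)\ty_i)$,
namely $r$. Let $b_k$ be the sum of the $k$th powers of its points. The first $r$
power sums identify effective divisors of degree $r$ on $\C$ with points of $\A^r$,
and we put $\beta=(b_1,\dots,b_r)$. Note that $b_k$ has weight $k$.

\begin{lemma}\label{branch}
\textup{(a)} The map $\beta\colon Z_{\mathrm{red}}\to\A^r$ is a morphism.

\textup{(b)} As a set, $\beta^{-1}(0)=M$. Moreover $\beta$ is proper.

\textup{(c)} Over the open set of reduced divisors, $\sigma$ is transverse to the
zero section and $\beta$ has degree $N\cdot\#\Aut(\al)\cdot H^g_\al$.
\end{lemma}

\begin{proof}
(a) \'Etale locally on $X$, choose a rational section $\eta$ of $\omega$ with
divisor $\sum_jn_jq_j$, where the $q_j$ are sections that avoid the nodes and the
$\ty_i$. (Write $\omega$ as a ratio of two relatively very ample bundles, and take
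a general section of each.) Put $h=df/\eta$. We claim that
\begin{equation}\label{residue}
b_k=\sum_jn_jf(q_j)^k-\sum_i\Res_{\ty_i}f^k\,\frac{dh}{h}.
\end{equation}
This holds one component $D$ at a time. If $f$ is not constant on $D$, it is the
residue theorem for $f^k\,dh/h$. If $f$ is constant on $D$, it follows from
$\sum_{q_j\in D}n_j=\deg\omega|_D$. Now near $\ty_i$ the functions $f$ and $h$ are
units times $w_i^{\al_i}$ and $w_i^{\al_i+1}$, throughout the family. So the right
side of \eqref{residue} is a regular function on $Z$. The left side does not depend
on $\eta$, so these local functions glue on $Z_{\mathrm{red}}$.

(b) Clearly $\beta(M)=0$. Suppose conversely that $B(f)$ is supported at $0$, and
that $f$ is not constant on $D$. Then $f|_D$ is unbranched over $\C^*$, so $D$ is
rational and $f$ has just one zero and one pole on it. Only the zero can lie over a
node. Having at most two special points, $D$ does not come from the stable curve
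$C$, so it is an attached line. This applies to the component through each $\ty_i$.
Hence every $u_i$ is zero and $f=w_i^{\al_i}$ on the $i$th line, so our point lies
in $M$.

Locally over $M$, the coordinate ring $R$ of $Z_{\mathrm{red}}$ is generated over
$\oh_M$ by the $u_i$ and $a_{i,j}$, which have positive weights. By the
Nullstellensatz they are nilpotent in $R/(b_1,\dots,b_r)$, so this quotient is a
finite $\oh_M$-module. By induction on weight, $R$ is a finite module over
$\oh_M[b_1,\dots,b_r]$. Thus $Z_{\mathrm{red}}\to M\times\A^r$ is finite. Since $M$
is proper, so is $\beta$.

(c) If $f$ is constant on some component, then by connectedness a constant
component meets a non-constant one, and both contribute to the same point of
$B(f)$. If $f$ is constant on no component, then the two branches at any node
contribute to the same point. So if $B(f)$ is reduced, then $\tC=C$ is smooth and
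$f$ is one of the covers counted by $H^g_\al$. Conversely, to make such a cover a
point of $Z$ we must label its poles, in one of $\#\Aut(\al)$ ways, and choose each
$u_i$ among the $\al_i$ roots of the leading coefficient of $f$ in the coordinate
$z_i$. This gives the stated degree.

The tangent space to $Z$ at such a point consists of the first-order deformations
of the cover that keep its profile over $\infty$. These are the sections of the
cokernel of $df\colon T_C(-\sum_iy_i)\to f^*(T_{\proj^1}(-\infty))$, which has
length $r$. Since $r=\dim V-g$, the section $\sigma$ is transverse there.
\end{proof}

\subsection{The degree of the branch map}\label{degree}

We use $T$-equivariant Chow groups $A^T_*$ with rational coefficients
\cite{eg,vistoli}, which are the same for $Z$ and $Z_{\mathrm{red}}$. They are
modules over $\Q[\ep]$, where $\ep$ is the first Chern class of the character of
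weight $1$, and $A^T_*(\A^r)$ is free on $[\A^r]$. Intersecting $\sigma$ with the
zero section gives a $\Q[\ep]$-linear Gysin map
$\sigma^!\colon A^T_*(V)\to A^T_{*-g}(Z)$. It has two standard properties
\cite[\S\S6.2, 6.3, 14.1]{fulton}.
\begin{itemize}
\item[(i)] On the open part of $Z$ where $\sigma$ is transverse, $\sigma^![V]$
restricts to the fundamental class.
\item[(ii)] On classes pushed forward from a closed invariant substack on which
$\sigma$ vanishes, $\sigma^!$ is multiplication by the equivariant top Chern class
of the bundle. Here that class is
$\Lambda_\ep=\ep^g-\la_1\ep^{g-1}+\dots+(-1)^g\la_g$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{elsv}]
We cut $M$ out of $V$ transversally, first by the sections $u_i$ of $\LL_i^\vee$,
and then by the $a_{i,j}$, which are globally defined functions once the $u_i$
vanish. By \eqref{weights}, it follows that $[M]=\nu\cap[V]$, where
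\[
\nu=\ep\prod_{i=1}^m\Biggl(\Bigl(\frac{\ep}{\al_i}-\psi_i\Bigr)
\prod_{j=1}^{\al_i-1}\frac{j\ep}{\al_i}\Biggr)
=\ep^{\,d-m+1}\prod_{i=1}^m\frac{(\al_i-1)!}{\al_i^{\al_i}}\,(\ep-\al_i\psi_i).
\]
The leading factor $\ep$ comes from $a_{1,\al_1}$. In the same way,
$[0]=r!\,\ep^r[\A^r]$ in $A^T_*(\A^r)$.

The $\psi_i$ are nilpotent, being pulled back from $M$. So after inverting $\ep$ we
have $[V]=\nu^{-1}\cap[M]$. Apply $\sigma^!$, using (ii), and push forward by
$\beta$, using Lemma~\ref{branch}(b). This gives
\[
\beta_*\sigma^![V]=\Bigl(\int_M\frac{\Lambda_\ep}{\nu}\Bigr)[0]
=r!\,\ep^r\Bigl(\int_M\frac{\Lambda_\ep}{\nu}\Bigr)[\A^r].
\]
The left side has dimension $r$, so it is a rational multiple of $[\A^r]$, and the
multiple can be found over the open set of reduced divisors. By (i) and
Lemma~\ref{branch}(c), it is $N\cdot\#\Aut(\al)\cdot H^g_\al$. Equating
coefficients and setting $\ep=1$, we obtain
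\[
N\cdot\#\Aut(\al)\cdot H^g_\al
=r!\prod_{i=1}^m\frac{\al_i^{\al_i}}{(\al_i-1)!}\cdot P_m(\al_1,\dots,\al_m).
\]
Since $N=\prod_i\al_i$, this is \eqref{elsvf}.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

%--------------------------------------------------------
\section{Consequences and comments}\label{consequences}

\subsection{Structure theorem for $G_g$}

The enriched Gromov--Witten potential of \cite{gjv} and the Itzykson--Zuber
variables are the series in $t_0,t_1,\ldots$ defined by
\[
G_g(t)=\sum_{n\ge1}\frac1{n!}\sum_{\theta_1,\dots,\theta_n\ge0}
\wi{\tau_{\theta_1}\cdots\tau_{\theta_n}\Lambda}{g}\,t_{\theta_1}\cdots t_{\theta_n},
\qquad
I_k=\sum_{i\ge0}t_{k+i}\frac{I_0^i}{i!}.
\]
Let $\Xi$ be the substitution $t_k\mapsto\phi_k(x,p)$.

\begin{corollary}[{\cite[Theorems~2.5 and~3.1]{gjv}}]
For $g\ge1$ we have $H_g=\Xi\,G_g$. For $g\ge2$,
\begin{equation}\label{ansatz}
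G_g(t)=\sum_{n}\sum_{\theta\models n}\frac{K^g_\theta}{\#\Aut(\theta)}\,
\frac{I_{\theta_1}I_{\theta_2}\cdots}{(1-I_1)^{2g-2+l(\theta)}} .
\end{equation}
\end{corollary}

\begin{proof}
The second equality in \eqref{first} holds for all $g\ge1$, and expanding $P_m$
into monomials turns it into $\Xi\,G_g=H_g$. Expanding $s^a=x^a\exp(a\phi_0)$ gives
$\phi_k=\sum_i\phi_{k+i}(x,p)\,\phi_0^i/i!$. These equations determine the
$\phi_k$, so $\Xi\,I_k=\phi_k$. By \eqref{compact}, the two sides of \eqref{ansatz}
therefore have the same image under $\Xi$.

On either side, the terms of a given total degree in the $t_k$ form a polynomial,
which $\Xi$ sends to the terms of that degree in the $p_a$. The linear forms
$\phi_k(x,p)$ in the $p_a$ are independent, by Vandermonde's determinant. So $\Xi$
is injective on polynomials, and \eqref{ansatz} follows.
\end{proof}

\subsection{The analogous statement in genus 1}

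For $g=1$, omit the term $n=0$ from $S$, and recall that
$\wi{\tau_1}{1}=\wi{\tau_0\la_1}{1}=1/24$. By \eqref{string}, the only list of
zeros with $P_n(0,\dots,0)\ne0$ has length one. It adds $c_0P_1(0)=\phi_0/24$ to
\eqref{first}. By \eqref{dim} and \eqref{dilaton}, the only non-zero brackets in
\eqref{second} are $\wi{\tau_1^n}{1}=(n-1)!/24$. We recover the formula of Goulden
and Jackson and of Vakil (see \cite[Section~3.3]{gjv}),
\[
H_1(x,p)=\frac1{24}\Bigl(\log\frac1{1-\phi_1}-\phi_0\Bigr).
\]

\subsection{Equivalence with the ELSV formula}\label{converse}

In Section~\ref{structure}, Hurwitz numbers enter only in the last equality of
\eqref{first}. The rest of that proof shows that the coefficient of $p_\al x^d$ on
the right side of \eqref{mainf} is the right side of \eqref{elsvf}. So
Theorem~\ref{main}, with its values of $K^g_\theta$, is equivalent to
Theorem~\ref{elsv} for each $g\ge2$.

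%--------------------------------------------------------
\end{document}
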